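# A single flipped spin in the Hubbard model in $d=\infty$ is always a quasiparticle

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that one ↓-electron in a band of ↑-electrons is a quasiparticle in infinite dimension, at every filling and every finite repulsion $U$. Its weight has a positive lower bound independent of $U$. The result covers both generalizations of the fcc lattice studied by Uhrig. It decides the range of dopings left open there, and it shows that the non-Fermi-liquid regime inferred near half filling does not exist. The proof also gives two-sided bounds on the spin flip energy. On the half hypercubic lattice this energy vanishes at $U\simeq\pi n/2$ for low filling $n$, but spin waves destabilize the saturated ferromagnet at least up to $U\simeq2\pi n/3$.

---

In infinite dimension [1] the self-energy $\Sigma$ of the Hubbard model is local [2], and the lattice problem becomes an impurity problem with a self-consistent bath [3]. Even then, most questions require numerics. For one ↓-electron in a Fermi sea of ↑-electrons with filling $n=1-\delta$, Uhrig [4] showed that the Green function can be generated exactly as a continued fraction. He evaluated up to 53 levels and obtained the behavior at the lower spectral edge $\omega_0$ by extrapolation.

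Here the behavior at this edge is determined rigorously. This bears on both questions of Ref. [4]: (a) the stability of the saturated ferromagnet (Nagaoka state), and (b) the nature of the lowest ↓-states.

(a): Nagaoka's theorem [5] concerns one carrier at $U=\infty$. At finite doping one usually tests the Nagaoka state with trial states containing one flipped spin, which can only establish instability [6,7]. Ref. [4] identifies the boundary in $d=\infty$ with $\omega_0=\mu$, where $\mu$ is the Fermi energy, and finds agreement with Monte Carlo data [8]. Below, $\omega_0$ is bounded from both sides. The line $\omega_0=\mu$ turns out to be a Stoner line at every doping, and it is not always the true boundary.

(b): Quasiparticles require $\omega_0-\Sigma(\omega_0)=\varepsilon_{\rm b}$, where $\varepsilon_{\rm b}$ is the free band edge. For small $\delta$, Ref. [4] found the left side to be smaller and concluded that the ↓-electron is bound to a hole. For larger $\delta$ the existence of quasiparticles was left open. In finite dimension, numerical work does find a transition from a quasiparticle to a bound pair [7,9]. I show that in $d=\infty$ there is no such transition. The reason is that the exponent of the orthogonality catastrophe [10,11] stays below one, an idea familiar from the motion of heavy particles in metals [12]. Rigorous work such as Ref. [13] bounds overlaps from above for static potentials. What is needed here is a lower bound that is uniform over time-dependent potentials.

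As in Ref. [4], the dynamical mean-field equations are taken as the definition of $d=\infty$. Set $\varepsilon_{\rm b}=0$. Let the density of states $\rho$ have mean $a$ and finite variance, and write

$$
g_0(s):=\int_0^\infty\frac{\rho(\varepsilon)\,d\varepsilon}{\varepsilon+s}=\frac1{s+a-\Delta_0(s)},\qquad s>0. \tag{1}
$$

The function $\Delta_0$ is the Stieltjes transform of a finite positive measure on $[0,\infty)$. It is decreasing, and $0\le\Delta_0\le a$. Two assumptions are made:

- (A1) $\rho$ is positive and Lipschitz continuous near $\mu$.
- (A2) $g_0(s)\le{\rm const}\cdot s^{-1/2}$.

They hold at all fillings $0<n<1$ for the Bethe lattice and for the half hypercubic (hh) and laminated (lam) lattices of Ref. [4], whose densities of states are

$$
\rho_{\rm hh}(\varepsilon)=\frac{e^{-\varepsilon/2}}{\sqrt{2\pi\varepsilon}},\qquad \rho_{\rm lam}(\varepsilon)=\tfrac12e^{-\varepsilon/2}.
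$$

The ↑-electrons are described by modes $c_x$ with $x=\varepsilon-\mu\in\mathbb R$. The impurity orbital is $c=c(e)=\int e(x)c_x\,dx$, with $e(x)=\sqrt{\rho(\mu+x)}$, and $\hat n=c^\dagger c$. Modes outside the band are decoupled and are kept only for convenience. Let $\Omega$ be the Fermi sea, $\langle\cdot\rangle$ its expectation, and $Q=1-|\Omega\rangle\langle\Omega|$. Let $K\ge0$ be the excitation energy on the space $\mathcal F$ of states with equally many particles and holes.

Put $s(\omega)=\Sigma(\omega)-\omega$. The local ↓ Green function is $-g(\omega)$, with $g=g_0(s)$. Eliminating the ↓-bath from Eqs. (1)–(3) of Ref. [4] gives

$$
A(\omega):=K-\omega+a-\Delta_0\big(s(\omega-K)\big)+U\hat n, \tag{2}
$$

$$
s(\omega)=(\mathcal Ts)(\omega):=Un-\omega-U^2\big\langle\hat nQ\,[QA(\omega)Q]^{-1}Q\hat n\big\rangle . \tag{3}
$$

Call $s$ *admissible below* $\omega_1$ if

$$
s(\omega)=Un-\omega-\int\frac{d\sigma(y)}{y-\omega}>0\qquad(\omega<\omega_1) \tag{4}
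$$

for a finite positive measure $\sigma$ on $[\omega_1,\infty)$.

**Theorem.** *Assume (A1) and (A2), and let $0<U<\infty$. Equation (3) has a unique admissible solution. Let $\omega_0$ be the largest number below which it is admissible. Then $\omega_0$ is the lower edge of the ↓-spectrum, and, with limits taken from below,*

$$
\Sigma(\omega_0)=\omega_0-\varepsilon_{\rm b},\qquad Z:=\frac1{1-\Sigma'(\omega_0)}\ge Z_*>0 .
$$

*The constant $Z_*$ depends only on $\rho$ and $\mu$.*

The proof has four steps. Throughout, $C$ denotes constants that depend only on $\rho$ and $\mu$.

**First,** the self-consistency problem is solved by monotone iteration. If $s$ is admissible below $\omega_1$, then $-s$ maps the upper half plane to itself. Hence

$$
\Delta(\omega):=\Delta_0(s(\omega))=\int\frac{d\gamma(y)}{y-\omega}
$$

with a finite positive measure $\gamma$ on $[\omega_1,\infty)$, and $g$ has a representation of the same kind. The impurity Hamiltonian is

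$$
H=K+h+U\hat n\,|0\rangle\langle0|\quad\text{on }\mathcal F\otimes\big(\mathbb C|0\rangle\oplus L^2(\gamma)\big).
$$

Here $h$ has the level $a$ on $|0\rangle$, multiplies by $y$ on $L^2(\gamma)$, and couples $|0\rangle$ to the constant function $-1$. Whenever $A(\omega)$ has a positive lower bound, Schur complements give

$$
\langle0|(H-\omega)^{-1}|0\rangle=A(\omega)^{-1},\qquad \langle A^{-1}\rangle^{-1}=\mathcal Ts+a-\Delta_0(s). \tag{5}
$$

Thus (3) says that $\langle A^{-1}\rangle=g$. Likewise, if $QA(\omega)Q$ has a positive lower bound for each $\omega<\omega_1$, then $QHQ\ge\omega_1$. In that case $\mathcal Ts$ has the integral form (4), with total mass $U^2n(1-n)$.

The map $\mathcal T$ preserves order, and its value at $\omega$ involves only frequencies up to $\omega$. Call a positive nonincreasing function $\underline s$ on $(-\infty,\omega_1)$ a *barrier* if its operators $QA(\omega)Q$ have positive lower bounds and $\mathcal T\underline s\ge\underline s$.

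Given a barrier, the iterates $s^{(j)}=\mathcal T^j(Un-\omega)$ decrease, stay above $\underline s$, and are admissible below $\omega_1$. Their limit is admissible because the masses are bounded. It solves (3) because the inverses converge strongly.

The function $\underline s=-\omega$ on $\omega<0$ is a barrier. Indeed, it gives $A=1/g_0(K-\omega)+U\hat n\ge1/g_0(-\omega)$, and (5) applies. So a solution exists. For uniqueness, note that $\|A^{-1}\|\le1/|\omega|$ for $\omega<0$ and that $|\Delta_0'(s)|\le a/s$. Hence $\mathcal T$ contracts the supremum distance between two admissible solutions on a far negative half line. They agree there, and by analyticity everywhere.

This construction gives two-sided bounds:

$$
\omega_1\le\omega_0\ \text{ for every barrier},\qquad s\le s^{(j)}\ \text{ for every }j. \tag{6}
$$

In particular, $0\le\omega_0\le Un$.

**Second,** the orthogonality catastrophe is bounded. For a step function $V$ on an imaginary-time interval of duration $u$, let $X_V$ be the time-ordered exponential of $-\int(K+V(\tau)\hat n)\,d\tau$, and let $W(V)=\langle X_V\rangle$.

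**Lemma 1.** *There is $0<\alpha<1$, depending only on $\rho$ and $\mu$, such that for all $V,V'\ge0$ and $\ell\ge0$,*

$$
1\le\frac{\langle X_V\,e^{-\ell K}X_{V'}\rangle}{W(V)W(V')}\le C\Big(1+\frac u{1+\ell}\Big)^{\alpha}, \tag{7}
$$

$$
\|X_V\|\le C(1+u)^\alpha\,W(V). \tag{8}
$$

*Here $u$ is the duration of $V$, and the duration of $V'$ is arbitrary.*

*Proof.* Divide the $x$ axis into dyadic cells and replace $x$ by the cell midpoint. Approximate $e$ in $L^2$ by normalized step functions that are positive on a growing finite set of cells and zero elsewhere. The operators $X_V$ converge strongly, and the Fock spaces of these cells exhaust a dense subspace of $\mathcal F$. It therefore suffices to treat fine approximants, with $u$ and $\ell$ fixed.

Tridiagonalization turns an approximant into a finite open chain with negative hopping and with $c$ at its end. In the occupation basis, $c$, $c^\dagger$ and $e^{-t(K+v\hat n)}$ have nonnegative entries for every real $v$. By the Perron–Frobenius theorem, $\Omega$ has strictly positive entries in its particle number sector. This is the positivity used in Ref. [14] to exclude a sign problem.

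Let $X$ be a product of such exponentials and at most one factor $c$. Write $[X]=\langle\Phi_1,X\Phi_2\rangle$ for Slater determinants with nonnegative entries, and suppose $[X]>0$. Wick's theorem for transition amplitudes [15] gives

$$
[X]\,[\hat nX\hat n]-[\hat nX]\,[X\hat n]=[c^\dagger Xc]\,[cXc^\dagger]\ge0. \tag{9}
$$

If $X$ contains $c$, replace that factor by the unitary $c+c^\dagger$ before applying Wick's theorem. By particle number conservation, no amplitude in (9) changes, and the additional contraction $[c^\dagger Xc^\dagger]$ vanishes.

By (9), the logarithm of an amplitude has nonnegative mixed derivatives with respect to the potential at two different times. Integrating from potential $0$ to $V$ shows that

$$
\mathcal R(Y):=\frac{\langle X_Ve^{-\ell K}Y\rangle}{W(V)\langle Y\rangle}
$$

is nondecreasing in $V'$, both for $Y=X_{V'}$ and for $Y=cX_{V'}c^\dagger$. This holds for $V'$ of either sign. Comparison with $V'=0$ gives the lower bound in (7).

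Let $T$ be the duration of $V'$. As $\lambda\to\infty$, the operators $e^{-T(K+\lambda\hat n)}$ and $e^{-\lambda T}c\,e^{-T(K-\lambda\hat n)}c^\dagger$ have the same limit up to a constant factor. That limit is the evolution with the first site kept empty. Using monotonicity twice,

$$
\mathcal R(X_{V'})\le\lim_{\lambda\to\infty}\mathcal R\big(c\,e^{-T(K-\lambda\hat n)}c^\dagger\big)\le\mathcal R\big(c\,e^{-TK}c^\dagger\big). \tag{10}
$$

Thus no repulsive potential has more effect than one extra electron.

The right side of (10) is a one-particle quantity. Let $P_\pm(t)=\int_0^\infty e^{-xt}\rho(\mu\pm x)\,dx$. The free propagator is $p(t)=P_+(t)$ for $t>0$ and $p(t)=-P_-(-t)$ for $t<0$. By (A1),

$$
C^{-1}\le(1+t)P_\pm(t)\le C,\qquad |P_+(t)-P_-(t)|\le C(1+t)^{-2}. \tag{11}
$$

Fine approximants obey (11) for $t\le3(1+\ell+u)$, which is all that is used below.

Place $V$ on $[0,u]$. Let $v(\tau)\ge0$ be the propagator from time $-\ell-T$ to time $\tau\ge-\ell$ in the presence of $V$, divided by $P_+(T)$. The right side of (10) equals $v(-\ell)$. With $w=Vv\ge0$, Dyson's equation reads

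$$
v(\tau)=\frac{P_+(\tau+\ell+T)}{P_+(T)}-\int p(\tau-t)\,w(t)\,dt .
$$

Since $v\ge0$ and $P_+$ is decreasing,

$$
(p*w)(\tau)\le1\quad(\tau\ge0),\qquad v(-\ell)=1+\int P_-(t+\ell)\,w(t)\,dt. \tag{12}
$$

Fix a smooth $\psi\ge0$ with support in $[2,3]$ and integral one. For $1\le r\le1+\ell+u$, put $k_r(t)=\int\psi(\tau/r)p(\tau-t)\,d\tau$. Then (12) gives $\int k_rw\le r$.

By (11), $k_r\ge1/C$ on $[0,r]$, and $|k_r(t)|\le Cr/t$ for $t\ge4r$. For $r\le t\le4r$,

$$
k_r(t)=\int_0^{2r}\Big\{\big[\psi(\tfrac{t+t'}r)-\psi(\tfrac{t-t'}r)\big]P_+(t')+\psi(\tfrac{t-t'}r)\,(P_+-P_-)(t')\Big\}dt'
$$

is bounded by $C$, because the square bracket is at most $Ct'/r$ in size. Consequently,

$$
\frac1r\int_0^rw\,dt\le C_1\Big(1+\int_r^\infty\frac wt\,dt\Big). \tag{13}
$$

Define $\Theta(r)=1+\int w(t)\,dt/\max(r,t)$. The left side of (13) equals $-r\Theta'(r)$, and the bracket equals $\Theta+r\Theta'$. Hence

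$$
-r\Theta'\le\alpha\Theta,\qquad\alpha=\frac{C_1}{1+C_1}<1 .
$$

Also $\Theta(1+\ell+u)\le1+C_1$ by (13). Integrate the differential inequality down to $r=1+\ell$. Since $v(-\ell)\le C\Theta(1+\ell)$ by (11) and (12), this proves (7).

Finally, $X_V^*X_V$ is symmetric with nonnegative entries and $\Omega$ is strictly positive, so $\|X_V\|=\lim_k\langle(X_V^*X_V)^k\rangle^{1/2k}$. The adjoint $X_V^*$ is the evolution in the time-reversed potential. Removing the $2k$ factors one at a time with (7) gives (8). ∎

**Third,** the weight $Z$ is bounded. Expand $e^{-uH}$ in the coupling between $|0\rangle$ and the bath. Each path of the ↓-electron defines a potential $V$, equal to $U$ on $|0\rangle$ and to zero during excursions into the bath. A stay of length $t$ has weight $e^{-at}$. An excursion of length $\ell$ has weight $D(\ell)=\int e^{-y\ell}d\gamma(y)>0$. So there is a positive measure $\mathcal DV$ with

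$$
A(\omega)^{-1}=\int\mathcal DV\,e^{\omega u}X_V,\qquad g(\omega)=\int\mathcal DV\,e^{\omega u}W(V). \tag{14}
$$

The second integral converges for all $\omega<\omega_0$, since the spectral measure of $g$ lies in $[\omega_0,\infty)$. By (8), the first then converges in norm. It inverts $A(\omega)$ for $\omega<0$, and by analyticity for all $\omega<\omega_0$. By continuity, $A(\omega)$ keeps a positive lower bound there, so $H\ge\omega_0$.

Testing $A(\omega)$ with $(1-\hat n)\Omega$ gives $\omega_0\le C$. With the Cauchy–Schwarz inequality it also gives $1/g\le C$ for $-1\le\omega<\omega_0$.

Let $\phi=A(\omega)^{-1}\Omega/g$, so that $\langle\Omega,\phi\rangle=1$ and $Q\phi=-U(QAQ)^{-1}Q\hat n\Omega$. Put $F(k)=1+\Delta'(\omega-k)$, which satisfies $1\le F(k)\le1+a/k$. Differentiating (3),

$$
|s'(\omega)|=1+\langle Q\phi,F(K)Q\phi\rangle\ge\|\phi\|^2. \tag{15}
$$

The first estimate needed is

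$$
\|A(\omega_0-q)^{-1}\|\le Cq^{-\theta}\quad(0<q\le1),\qquad\theta=\frac{1+\alpha}2<1. \tag{16}
$$

To prove it, square (14) and apply (8) to the concatenated potential. Since $(1+u)^\alpha\le Cq^{-\alpha}e^{qu/2}$,

$$
\|A(\omega_0-q)^{-1}\|^2\le Cq^{-\alpha}\,\|A(\omega_0-q/2)^{-1}\Omega\|^2=Cq^{-\alpha}g^2\|\phi\|^2 ,
$$

with $g$ and $\phi$ evaluated at $\omega_0-q/2$. By (A2) and (15), $g^2\|\phi\|^2\le C|s'|/s$. The function $s$ is positive and concave, so $|s'|/s\le2/q$. This proves (16).

**Lemma 2.** *For $\omega_0-1<\omega<\omega_0$ one has $|s'(\omega)|\le C\|\phi\|^2$.*

*Proof.* The method is the pull-through formula [16], applied to the density operators of the bosonized X-ray problem [17].

The equation $A\phi=\Omega/g$ gives $\|(K+U\hat n)\phi\|\le C\|\phi\|$. The commutator $[K,\hat n]$ is bounded because $\rho$ has finite variance. Multiplying by $\hat n$ and using $\|(K+U)\hat n\phi\|\ge U\|\hat n\phi\|$ yields

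$$
U\|\hat n\phi\|+\|K\phi\|\le C\|\phi\|. \tag{17}
$$

For $q>0$, the operator $b_q=\int c_x^\dagger c_{x+q}\,dx$ lowers $K$ by $q$. Kronig's identity [18] states that

$$
\int_0^\infty\|b_q\Psi\|^2\,dq=\|K^{1/2}\Psi\|^2\qquad(\Psi\in\mathcal F). \tag{18}
$$

On normal ordering, the contractions give $K$ and the quartic term vanishes by antisymmetry. Identities involving $b_q$ are understood for almost every $q$.

Choose $0<\kappa\le1$ such that $e$ is Lipschitz on $[-4\kappa,4\kappa]$. Choose a Lipschitz function $0\le\chi\le1$ that equals one on $[-2\kappa,2\kappa]$ and vanishes outside $[-3\kappa,3\kappa]$. For $q<\kappa$ put

$$
\beta_q=\int\chi(x)\,c_x^\dagger c_{x+q}\,dx-N_\chi,\qquad N_\chi=\int\chi(x):\!c_x^\dagger c_x\!:dx .
$$

Charge neutrality implies that $|N_\chi|\le K/\kappa$ and that $N_\chi$ vanishes on $\{K<\kappa\}$. On that subspace only modes with $|x|<\kappa$ are excited, so

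$$
1_{K+q<\kappa}\,b_q=1_{K+q<\kappa}\,\beta_q .
$$

Apply (18) to $\Psi=(F(K)/K)^{1/2}1_{0<K<\kappa}\,\phi$, by monotone approximation. The result is

$$
\langle\phi,F(K)1_{0<K<\kappa}\,\phi\rangle\le\int_0^\kappa\frac{dq}q\,\big\|F(K+q)^{1/2}\beta_q\phi\big\|^2. \tag{19}
$$

The subtraction of $N_\chi$ makes the commutator with $\hat n$ small:

$$
[\hat n,\beta_q]=c^\dagger c(f_q)-c^\dagger(\tilde f_q)\,c,
$$

$$
f_q(x)=(\chi e)(x-q)-(\chi e)(x),\qquad\tilde f_q(x)=\chi(x)\,[e(x+q)-e(x)] .
$$

Both functions are supported in $[-4\kappa,4\kappa]$ and have norm at most $Cq$.

Write $A_q=A(\omega-q)$. Commuting $\beta_q$ through $A(\omega)$ and using $\beta_q\Omega=0$ gives

$$
A_q\beta_q\phi=U[\hat n,\beta_q]\phi-\big(A_q-A(\omega)\big)N_\chi\phi .
$$

The vector $\zeta_q=c^\dagger c(f_q)\phi$ satisfies $\hat n\zeta_q=\zeta_q$. Therefore $\beta_q\phi=\zeta_q+A_q^{-1}r_q$, with

$$
r_q=-(A_q-U\hat n)\zeta_q-Uc^\dagger(\tilde f_q)\,c\,\phi-\big(A_q-A(\omega)\big)N_\chi\phi .
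$$

On $\{K\ge\kappa\}$ one has $0\le A_q-A(\omega)\le Cq$. Together with (17), this gives

$$
\|(1+K)\zeta_q\|+\|r_q\|\le Cq\|\phi\| .
$$

Differentiating (5) and using $H\ge\omega$,

$$
A_q^{-1}F(K+q)A_q^{-1}=\langle0|(H-\omega+q)^{-2}|0\rangle\le q^{-1}A_q^{-1}.
$$

Since $A(\omega)$ decreases with $\omega$, (16) gives $\|A_q^{-1}\|\le Cq^{-\theta}$. So the right side of (19) is at most

$$
C\|\phi\|^2\int_0^\kappa\big(q+a+q^{-\theta}\big)\,dq\le C\|\phi\|^2 .
$$

For $K\ge\kappa$ one has $F(K)\le C$. Equation (15) completes the proof. ∎

It remains to bound $\|\phi\|$. Let $\Phi=g^{-1}(H-\omega)^{-1}\,\Omega\otimes|0\rangle$. Its component on $|0\rangle$ is $\phi$, and its bath component is $(K+y-\omega)^{-1}\phi$. Hence $\|Q\Phi\|^2=|s'|-1\le C\|\phi\|^2$. For $R\ge1$,

$$
\Phi=e^{-R(H-\omega)}\Phi+g^{-1}\int_0^Re^{-\tau(H-\omega)}\,\Omega\otimes|0\rangle\,d\tau .
$$

Split $\phi=\phi_1+\phi_2$, where $\phi_2=\langle0|e^{-R(H-\omega)}Q\Phi$. The inequality $e^{-2Ry}\le(1+Ry)^{-1}$ for $y\ge0$, together with (5) and (16), gives

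$$
\|\phi_2\|^2\le R^{-1}\|A(\omega-1/R)^{-1}\|\,\|Q\Phi\|^2\le CR^{\theta-1}\|\phi\|^2 .
$$

Fix $R$, independently of $U$ and $\omega$, so that $\|\phi_2\|\le\|\phi\|/2$.

By the path expansion, $\phi_2$ is a positive mixture of vectors $X_VQX_{V'}\Omega$. The lower bound in (7) then gives $\langle\Omega,\phi_2\rangle\ge0$, so $\langle\Omega,\phi_1\rangle\le1$. The vector $\phi_1$ is a positive mixture of vectors $X_V\Omega$ with durations at most $R$. Hence (8) gives $\|\phi_1\|\le C(1+R)^\alpha$.

Thus $\|\phi\|\le C$. By Lemma 2, $|s'|\le C$ as $\omega\uparrow\omega_0$, which is the bound $Z\ge Z_*$.

**Fourth,** binding is excluded. Suppose that $s_*:=s(\omega_0)>0$. Then

$$
\int\mathcal DV\,e^{\omega_0u}W(V)=g_0(s_*)<\infty,\qquad\int_0^\infty D(\ell)e^{\omega_0\ell}d\ell=\Delta_0(s_*)<\infty. \tag{20}
$$

We show that $A(\omega_0)$ then has a gap. The argument is a finite-size criterion in the spirit of those for Ising models [19]. For $0<\eta\le1$ and $\omega<\omega_0$, write

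$$
B:=A(\omega-\eta)-A(\omega)=\int dm(\ell)\,e^{-\ell K},
$$

$$
dm(\ell)=\big[\eta\,\delta(\ell)+D(\ell)e^{\omega\ell}(1-e^{-\eta\ell})\big]d\ell .
$$

By (14), $[A(\omega-\eta)^{-1}B]^k$ is a positive mixture of products $X_{V_1}e^{-\ell_1K}\cdots X_{V_k}e^{-\ell_kK}$. By (8), followed by repeated use of (7), such a product has norm at most

$$
C\Big(1+\sum_j(u_j+\ell_j)\Big)\prod_jC\Big(1+\frac{u_j}{1+\ell_j}\Big)W(V_j).
$$

For $\omega<\omega_0$ the first bracket is integrable and contributes only a factor linear in $k$. So the spectral radius of $A(\omega-\eta)^{-1}B$ is at most

$$
\varkappa=C\int\mathcal DV\int dm(\ell)\,e^{(\omega-\eta)u}\,W(V)\Big(1+\frac u{1+\ell}\Big).
$$

This quantity is largest at $\omega=\omega_0$. The two functions

$$
\eta e^{-\eta u}(1+u),\qquad(1-e^{-\eta\ell})\,e^{-\eta u}\Big(1+\frac u{1+\ell}\Big)
$$

are bounded by 2 and tend to zero as $\eta\to0$. By (20) and dominated convergence, one can fix $\eta$ so that $\varkappa\le\frac12$ for all $\omega<\omega_0$. Then $B\le\frac12A(\omega-\eta)$, and hence

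$$
A(\omega)\ge\tfrac12A(\omega-\eta)\ge\eta/2 .
$$

The same bound holds for the limit $A(\omega_0)$.

Choose $0<\lambda<s_*$ so that $\epsilon:=\Delta_0(s_*-\lambda)-\Delta_0(s_*)\le\eta/4$. Define $\underline s=s$ below $\omega_0$ and $\underline s=s_*-\lambda$ from $\omega_0$ on. As $\omega\downarrow\omega_0$, the operator (2) built from $\underline s$ equals

$$
A(\omega_0)-\epsilon\,1_{K\le\omega-\omega_0}+o(1),
$$

where the error is small in norm. It is therefore at least $\eta/8$ for $\omega$ close to $\omega_0$. On the range of $Q$ the indicator tends strongly to zero, so

$$
\mathcal T\underline s(\omega)\to s_*>s_*-\lambda .
$$

Below $\omega_0$ one has $\mathcal T\underline s=\underline s$. Thus $\underline s$ is a barrier on a half line extending beyond $\omega_0$, which contradicts (6). Hence $s(\omega_0)=0$.

The momentum-resolved Green function is $-1/(\varepsilon_{\bf k}+s(\omega))$. What has been proved gives

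$$
\lim_{\varepsilon\downarrow0}\frac{\varepsilon}{\varepsilon+s(\omega_0-\varepsilon y)}=\frac Z{Z+y}\qquad(y>0). \tag{21}
$$

By the continuity theorem for Stieltjes transforms, the spectral function at small $\varepsilon_{\bf k}$ has a peak of weight $Z+o(1)$ at $\omega_0+Z\varepsilon_{\bf k}$, of width $o(\varepsilon_{\bf k})$. These are sharp quasiparticles. In particular $\omega_0$ is the spectral edge, and the theorem is proved. ∎

The proof did not require the two spin species to have the same density of states. A particle-hole transformation of the ↑-electrons therefore extends the theorem to $U<0$. The attractive Fermi polaron on these lattices has no transition to a molecule in $d=\infty$.

Consider now the consequences for the hh and lam lattices. The condition $\omega_0=\mu$ implies the Stoner condition $\Sigma(\mu)=\mu-\varepsilon_{\rm b}$ at every doping. The distance $\varepsilon_{\rm b}-\omega_0+\Sigma(\omega_0)$ plotted in Fig. 3 of Ref. [4] is identically zero. The mobility expression used there, $\int\rho(\varepsilon)[\varepsilon+s(\omega_0)]^{-2}d\varepsilon$, diverges on both lattices at all fillings.

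Ref. [4] also considers the hh lattice with a "foot" of vanishing weight, extending to $\varepsilon=-1$ in the present convention. Its lowest quasiparticle lies at the root $\omega_{\rm f}$ of $s(\omega)=1$. Since $1\le|s'|\le1/Z$,

$$
Z\le\omega_0-\omega_{\rm f}\le1 .
$$

So the lines $\omega_0=\mu$ and $\omega_{\rm f}=\mu$ never meet at finite $U$, although they were reported to coincide for $\delta<0.044$. A plausible explanation is that $Z$ is very small near half filling, beyond the resolution of a finite continued fraction. This explanation is not proved here.

The bounds (6) also allow a test of the stability criterion itself.

**Proposition.** *On the hh lattice let $U=\lambda n$, with $\lambda>0$ fixed.*

*(i) As $n\to0$, $\omega_0/\mu\to2\lambda/\pi$.*

*(ii) If $\lambda<2\pi/3$ and $n$ is small enough, the Nagaoka state is unstable against one spin flip in every sufficiently large finite dimension.*

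*Proof.* (i) Here $\mu\simeq\pi n^2/2$ and $g_0(s)\le\sqrt{\pi/2s}$. For fixed $0<\epsilon<\frac12$, try

$$
\underline s=(1-\epsilon)Un-\omega\quad\text{on }\ \omega<(1-2\epsilon)Un .
$$

For small $n$ this gives

$$
A\ge\frac1{g_0(\epsilon Un+K)}-Un\ge\frac12\sqrt{\epsilon Un+K}.
$$

The vector $Q\hat n\Omega$ contains exactly one particle-hole pair, so

$$
\mathcal T\underline s+\omega\ge Un-2U^2n\int_\mu^\infty\frac{\rho_{\rm hh}(\varepsilon)\,d\varepsilon}{\sqrt{\epsilon Un+\varepsilon-\mu}}=Un\,\big[1-O(n\ln\tfrac1n)\big].
$$

Thus $\underline s$ is a barrier for small $n$, and $(1-2\epsilon)Un\le\omega_0\le Un$. Since $\epsilon$ is arbitrary, (i) follows.

(ii) In dimension $d$ the dispersion is $\varepsilon_{\bf k}=\xi_{\bf k}^2$, with $\xi_{\bf k}=\sqrt{2/d}\sum_j\cos k_j$. Take the bound-state ansatz of Ref. [4],

$$
\sum_{{\bf k}\in{\rm FS}}v_{\bf k}\,a^\dagger_{{\bf k+q}\downarrow}a_{{\bf k}\uparrow}|{\rm FS}\rangle,
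$$

with ${\bf q}=q{\bf e}_1$ and $v_{\bf k}=1-q\,\partial_1\varepsilon_{\bf k}/(Un)$. Let $\int_{\rm FS}$ denote the zone average restricted to the Fermi sea. In the thermodynamic limit, the energy relative to the Nagaoka state has the sign of

$$
\int_{\rm FS}(\varepsilon_{\bf k+q}-\varepsilon_{\bf k}+Un)v_{\bf k}^2-U\Big(\int_{\rm FS}v_{\bf k}\Big)^2=\frac{q^2}d\int_{\rm FS}\Big(\tfrac12\nabla^2\varepsilon-\frac{|\nabla\varepsilon|^2}{Un}\Big)+O(q^3).
$$

This is the standard random-phase expression for the spin stiffness. One has

$$
\tfrac12\nabla^2\varepsilon=|\nabla\xi|^2-\xi^2,\qquad|\nabla\varepsilon|^2=4\xi^2|\nabla\xi|^2 .
$$

As $d\to\infty$, $\xi$ becomes a standard Gaussian, and the bounded function $|\nabla\xi|^2$ tends to one in probability. The last integral therefore tends to

$$
n-M-\frac{4M}{Un},\qquad M=\int_0^\mu\varepsilon\,\rho_{\rm hh}(\varepsilon)\,d\varepsilon\simeq\frac{\pi n^3}6 .
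$$

For small $n$ this is negative if $\lambda<2\pi/3$. ∎

For $\pi/2<\lambda<2\pi/3$ and small $n$, the Nagaoka state is thus unstable although $\omega_0>\mu$. The local Green function in $d=\infty$ does not detect this long-wavelength instability. The criterion $\omega_0>\mu$ is therefore not sufficient for stability against one spin flip. At low filling it underestimates the required repulsion by a factor of at least $4/3$.

In summary, the threshold behavior of a single flipped spin in $d=\infty$ has been determined for every filling and every finite repulsion. The ↓-electron is always a quasiparticle, and its weight stays bounded away from zero as $U\to\infty$ at fixed filling. The main tool is a bound on the orthogonality exponent that holds uniformly for all repulsive time-dependent potentials on one site.

The phase line of Ref. [4] is a Stoner line throughout, and on the hh lattice it is preempted by spin waves at low filling. The full spin-wave boundary, the size of $Z$ near half filling, and states with more than one flipped spin are not determined here.

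---

[1] W. Metzner and D. Vollhardt, Phys. Rev. Lett. **62**, 324 (1989).

[2] E. Müller-Hartmann, Z. Phys. B **74**, 507 (1989).

[3] A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[4] G. S. Uhrig, Phys. Rev. Lett. **77**, 3629 (1996); cond-mat/9603031.

[5] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).

[6] T. Hanisch, G. S. Uhrig and E. Müller-Hartmann, Phys. Rev. B **56**, 13960 (1997).

[7] G. Pascual and K. Van Houcke, arXiv:2611.26304 (2026).

[8] M. Ulmke, cond-mat/9512044; cond-mat/9704229.

[9] N. Prokof'ev and B. Svistunov, Phys. Rev. B **77**, 020408(R) (2008).

[10] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967).

[11] P. Nozières and C. T. De Dominicis, Phys. Rev. **178**, 1097 (1969).

[12] J. Kondo, Physica B **125**, 279 (1984); K. Yamada, Prog. Theor. Phys. **72**, 195 (1984).

[13] M. Gebert, H. Küttler, P. Müller and P. Otte, arXiv:1407.2512.

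[14] J. Yoo, S. Chandrasekharan, R. K. Kaul, D. Ullmo and H. U. Baranger, cond-mat/0412771.

[15] R. Balian and E. Brézin, Nuovo Cimento B **64**, 37 (1969).

[16] J. Fröhlich, Ann. Inst. Henri Poincaré A **19**, 1 (1973). For the use of correlation inequalities in the related spin-boson problem see H. Spohn, Commun. Math. Phys. **123**, 277 (1989).

[17] K. D. Schotte and U. Schotte, Phys. Rev. **182**, 479 (1969).

[18] R. de L. Kronig, Physica **2**, 968 (1935); D. C. Mattis and E. H. Lieb, J. Math. Phys. **6**, 304 (1965).

[19] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, ibid. **77**, 127 (1980).
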